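\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathrm{B}}
\newcommand{\s}{\mathrm{S}}
\newcommand{\hs}{\mathsf{H}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title[A sharp Steklov inequality in mean convex regions]{A sharp Steklov inequality for minimal hypersurfaces in mean convex regions of the $(n+1)$-dimensional ball}
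\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a minimal hypersurface with partially free boundary lying in a proper mean convex region of the euclidean $(n+1)$-ball has first Steklov--Dirichlet eigenvalue at least one. The bound is sharp and needs no assumption on topology, embeddedness or stability, and its equality case contains the two-piece property. We prove the analogous bound in the sphere. As an application we obtain, in every dimension, the Fraser--Li conjecture for all $O(p)\times O(q)$-invariant hypersurfaces and Yau's conjecture for all $O(p)\times O(q)\times O(1)$-invariant hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

On a free boundary minimal hypersurface of the unit ball $\ba^{n+1}$, linear functions are Steklov eigenfunctions with eigenvalue $1$. Fraser and Li \cite{FL} conjectured that, in the embedded case, this is the first nonzero eigenvalue $\sigma_1$. This is the analog of Yau's conjecture \cite{Y} that $\lambda_1=n$ for closed embedded minimal hypersurfaces of $\s^{n+1}$. Following Ros \cite{R}, Lima and Menezes \cite{LM1,LM2} proved a topological consequence of the Fraser--Li conjecture, the two-piece property, in all dimensions. The conjecture itself was recently proved for surfaces of genus zero in $\ba^3$ by Chodosh and Gianocca \cite{CG}, and independently for annuli by Parise and Zhu \cite{PZ}.

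Here we obtain the conjectured constant, in every dimension and for every topology, for all functions supported in a mean convex region. Mean convexity is understood in a weak sense (Definition \ref{def-mc}). It covers smooth mean convex regions that meet $\s^n$ orthogonally, and also the complement of any free boundary minimal hypersurface.

\begin{thmA}[The Steklov inequality]
Let $\Omega\subsetneq\ba^{n+1}$ be mean convex. Let $\Sigma$ be a compact immersed minimal hypersurface in $\ba^{n+1}$ with free boundary $\Gamma_S$ and (possibly empty) fixed boundary $\Gamma_I$. Then every Lipschitz function $u$ on $\Sigma$ that vanishes on $\Gamma_I$ and outside $\Omega$ satisfies
$$\int_\Sigma|\nabla_\Sigma u|^2\ \geq\ \int_{\Gamma_S}u^2 .$$
If equality holds, then on each component $\Sigma_0$ of $\{u\neq0\}$ we have $|u|=f$ for a linear function $f$, and either $\Sigma_0$ is totally geodesic or $\Omega$ contains the halfball $\{f>0\}$.
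\end{thmA}

The same method works in the sphere.

\begin{thmB}
Let $\Omega\subsetneq\s^{n+1}$ be mean convex and let $\Sigma$ be a compact immersed minimal hypersurface in $\s^{n+1}$, possibly with boundary. Then every Lipschitz function $u$ on $\Sigma$ that vanishes on $\p\Sigma$ and outside $\Omega$ satisfies
$$\int_\Sigma|\nabla_\Sigma u|^2\ \geq\ n\int_\Sigma u^2 .$$
In case of equality the conclusion of Theorem A holds, with a hemisphere in place of the halfball.
\end{thmB}

When $\Omega$ is a halfball or a hemisphere these inequalities are elementary, and the positive part of a coordinate function gives equality on every free boundary or closed minimal hypersurface. The theorems say that cutting $\Sigma$ along \emph{any} other such hypersurface produces pieces whose first eigenvalue is at least as large as for a cut along a hyperplane. In particular, each nodal domain of an eigenfunction violating either conjecture would have to meet every free boundary, respectively closed, minimal hypersurface. The choice $u=1$ gives the Frankel property, and the equality case gives the two-piece property without Geometric Measure Theory (Corollary \ref{cor-two}). The inequalities fail in codimension two, as a core circle of the solid Clifford torus shows.

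We use these results to settle both conjectures for a class of hypersurfaces in every dimension.

\begin{thmC}
Let $p,q\geq1$ and $p+q=n+1$.
\begin{enumerate}
\item[(i)] Every compact embedded free boundary minimal hypersurface of $\ba^{n+1}$ invariant under $O(p)\times O(q)$ has $\sigma_1=1$.
\item[(ii)] Every closed embedded minimal hypersurface of $\s^{n+1}$ invariant under $O(p)\times O(q)\times O(1)$ has $\lambda_1=n$.
\end{enumerate}
In both cases the first eigenspace consists exactly of the linear functions.
\end{thmC}

Part (i) applies to the embedded examples of Freidin, Gulian and McGrath \cite{FGM}. Part (ii) applies to the hypertori $\s^{m-1}\times\s^{m-1}\times\s^1\subset\s^{2m}$ of Carlotto and Schulz \cite{CaS}, for which Perdomo \cite{P} had checked Yau's conjecture numerically when $m\leq260$. We do not prove the two conjectures in general. Theorems A and B give them whenever one nodal domain of a first eigenfunction lies in a proper mean convex set, and we can construct such a set only when the nodal set is homogeneous (Theorem \ref{thm-orbit}).

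The proofs in \cite{R,LM1,LM2} replace a piece of $\Sigma$ by an area minimizer and use its stability. We work instead on $\Sigma$ itself. We construct a positive function $U$ on $\Omega$ whose restriction to \emph{every} minimal hypersurface is a supersolution of the relevant eigenvalue problem (Theorem \ref{thm-barrier}). Up to a modification at the free boundary, $U$ is a classical object of M\"obius geometry: $U^{-2}g$ is the metric of Thurston and Kulkarni--Pinkall \cite{KP}, built from the balls inscribed in $\Omega$. The new point is the differential inequality it satisfies when $\Omega$ is mean convex. Inscribed balls also underlie the two-point maximum principles of Andrews \cite{A} and Brendle \cite{Br}. Functions that are superharmonic on all minimal hypersurfaces of a smooth mean convex euclidean domain were obtained from the distance function in \cite{HL,F}. The sharp constants require, in addition, an exact Robin condition in the ball and an exact zeroth order term in the sphere.

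For general embedded hypersurfaces, the basic estimates are $\lambda_1\geq n/2$, by Choi and Wang \cite{CW}, and $\sigma_1\geq1/2$, by Fraser and Li \cite{FL}. Yau's conjecture holds for isoparametric hypersurfaces \cite{TY}, and the case of constant scalar curvature is treated in the recent preprint \cite{Ch}. For surfaces with many reflection symmetries, see Choe and Soret \cite{ChS} and Kusner and McGrath \cite{KM}; our reduction of Theorem C to invariant eigenfunctions follows their idea. Intersection properties in halfballs that extend the two-piece property are due to Naff and Zhu, see \cite{NZ}.

\section{Preliminary}

\subsection{Minimal hypersurfaces}

Let $n\geq2$. We treat the two settings together, with the following notation.
\begin{itemize}
\item In the \emph{ball case}, $\kappa=0$, $N=\R^{n+1}$, and $X=\ba^{n+1}$ is the closed unit ball, so $\p X=\s^n$. In the \emph{sphere case}, $\kappa=1$ and $N=X=\s^{n+1}\subset\R^{n+2}$.
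\item The metric, gradient and Hessian of $N$ are $g$, $\nabla$ and $\nabla^2$. A dot denotes the euclidean product, and a \emph{linear function} is one of the form $x\mapsto b\cdot x$.
\item $\hs f=\nabla^2f+\kappa fg$. We identify symmetric bilinear forms with endomorphisms.
\item For a hyperplane $P\subset T_xN$, $\Pi_P$ is the orthogonal projection onto $P$ and $\tr_P$ is the trace over $P$.
\end{itemize}

Let $\Sigma$ be a compact immersed minimal hypersurface in $X$, with $\p\Sigma=\Gamma_I\cup\Gamma_S$. The \emph{free boundary} $\Gamma_S$ lies in $\p X$, and $\Sigma$ meets $\p X$ orthogonally along it. The \emph{fixed boundary} $\Gamma_I$ is closed and contains the corners, if any. Either part may be empty. We set
$$Q(u)=\int_\Sigma\big(|\nabla_\Sigma u|^2-n\kappa u^2\big)-\int_{\Gamma_S}u^2 .$$
For a smooth function $f$ on $N$ we have
\begin{equation}\label{eq-trace}
\Delta_\Sigma f+n\kappa f=\tr_{T\Sigma}\hs f,\qquad d(\nabla f+\kappa fx)=\hs f,
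\end{equation}
where $\nabla f+\kappa fx$ is regarded as a map into euclidean space.

\subsection{Mean convex sets}

We use a viscosity notion of mean convexity, in the spirit of \cite{W}.

\begin{definition}\label{def-mc}
A closed set $K\subset X$ is \emph{mean concave at} $y\in K$ if
$$\tr_{\nabla\psi(y)^\perp}\nabla^2\psi(y)\geq0$$
for every $C^2$ function $\psi$, defined near $y$ in $N$, such that
\begin{itemize}
\item $\psi|_K$ has a local minimum at $y$, and $\nabla\psi(y)\neq0$;
\item $y\cdot\nabla\psi(y)>0$, in case $y\in\p X$.
\end{itemize}
A relatively open set $\Omega\subsetneq X$ is \emph{mean convex} if $K=X\setminus\Omega$ is mean concave at all of its points.
\end{definition}

Suppose that $\Omega$ is bounded in $X$ by a smooth hypersurface $M$ which meets $\p X$ orthogonally, and whose mean curvature vector $\vec H$ points weakly into $\Omega$. Then $\Omega$ is mean convex. Indeed, a test function can exist only at a point of $M\setminus\p X$, and there
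\begin{equation}\label{eq-smooth}
0\leq\Delta_M\psi=\tr_{TM}\nabla^2\psi+\vec H\cdot\nabla\psi\leq\tr_{TM}\nabla^2\psi .
\end{equation}
The same computation applies to the complement of a compact immersed minimal hypersurface without fixed boundary. Note also that if $y\in K'\subset K$ and $K'$ is mean concave at $y$, then so is $K$. Hence finite intersections of mean convex sets are mean convex.

For the rest of this section, $\Omega=X\setminus K$ is a nonempty mean convex set. The set $K$ has more than one point, since no set is mean concave at an isolated point.

\begin{lemma}\label{lem-wedge}
In the ball case, suppose that $b\cdot x+c\leq0$ on $K$, with $|b|=1$ and $c\geq0$. Then $c=0$, and $b$ is determined by $K$ up to sign.
\end{lemma}

\begin{proof}
Otherwise there are linearly independent unit vectors $b_1,b_2$ such that $f_i=b_i\cdot x\geq0$ on $K$. Consider
$$\psi=\sum_{i=1}^2\Big(f_i-\frac14f_i^2\Big)+\epsilon|x|^2 .$$
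If $\epsilon>0$ is small, then on $K$ the gradient $\nabla\psi=\sum_i(1-f_i/2)b_i+2\epsilon x$ does not vanish, and $x\cdot\nabla\psi\geq2\epsilon|x|^2$. Moreover $\tr_P\nabla^2\psi=2n\epsilon-\frac12\sum_i|\Pi_Pb_i|^2<0$ for every hyperplane $P$. This contradicts Definition \ref{def-mc} at a minimum point of $\psi|_K$.
\end{proof}

We will need to use mean concavity at several points simultaneously.

\begin{lemma}\label{lem-sums}
Let $\Psi(z,y_1,\dots,y_k)$ be a smooth function on an open subset of $\R^d\times N^k$ whose restriction to $\R^d\times K^k$ has a local minimum at $(\bar z,\bar y_1,\dots,\bar y_k)$. Suppose that at this point $p_i=\nabla_{y_i}\Psi\neq0$ for all $i$, and $\bar y_i\cdot p_i>0$ whenever $\bar y_i\in\p X$. Let $\zeta_j=(z_j,w_{1j},\dots,w_{kj})$ be finitely many tangent vectors at this point such that, for each $i$, $\sum_jw_{ij}\otimes w_{ij}$ is a multiple of $\Pi_{p_i^\perp}$. Then
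$$\sum_j\nabla^2\Psi(\zeta_j,\zeta_j)\geq0 .$$
\end{lemma}

\begin{proof}
Use normal coordinates centered at the points $\bar y_i$, and apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $\R^d,K,\dots,K$. For each $\epsilon>0$ it provides symmetric matrices $Y_0\geq0,Y_1,\dots,Y_k$ with the following two properties. First,
$$\operatorname{diag}(Y_0,Y_1,\dots,Y_k)\leq\nabla^2\Psi+\epsilon(\nabla^2\Psi)^2 .$$
Second, for $i\geq1$ the triple $(\bar y_i,p_i,Y_i)$ is a limit of triples $(y,\nabla\psi(y),\nabla^2\psi(y))$, where $\psi$ is $C^2$ and $\psi|_K$ has a local minimum at $y\in K$.

The hypotheses on $p_i$ are open conditions, so Definition \ref{def-mc} gives $\tr_{p_i^\perp}Y_i\geq0$. Now evaluate the matrix inequality on the vectors $\zeta_j$, sum over $j$, and let $\epsilon\to0$.
\end{proof}

\subsection{The envelope of inscribed balls}

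Let $E$ be the $(n+3)$-dimensional space of functions on $N$ of the form
$$\ell(x)=\frac h2|x|^2+b\cdot x+c\quad(\kappa=0),\qquad\qquad\ell(x)=b\cdot x+h\quad(\kappa=1).$$
We write $h=h(\ell)$, so that $\hs\ell=h(\ell)g$. An element of $E$ is determined by $h(\ell)$ together with its value and gradient at one point. The expression
\begin{equation}\label{eq-form}
\la\ell,\ell'\ra=\nabla\ell\cdot\nabla\ell'+\kappa\,\ell\ell'-h(\ell)\ell'-h(\ell')\ell
\end{equation}
is constant on $N$ and defines a Lorentzian product on $E$. In fact, $\la\ell,\ell\ra$ equals $|b|^2-2hc$ if $\kappa=0$, and $|b|^2-h^2$ if $\kappa=1$.

For $y\in N$ let $\delta_y(x)=\frac12|x-y|^2$. Then $\delta_y\in E$ and
\begin{equation}\label{eq-delta}
h(\delta_y)=1,\qquad\la\ell,\delta_y\ra=-\ell(y)\quad\text{for all }\ell\in E .
\end{equation}
The vectors $\delta_y$ lie on one half of the null cone, which we call the future half. By \eqref{eq-delta}, every element of the closed future cone is a nonnegative function. Let $\mathbb H$ be the set of future vectors $\rho$ with $\la\rho,\rho\ra=-1$. In the ball case these are the functions $(|x-x_0|^2+t^2)/2t$ with $t>0$, so $h(\rho)>0$.

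In the ball case we also use the functions $\beta_R=\frac12(R^2-|x|^2)$, for $0<R\leq1$. We have $h(\beta_R)=-1$ and
\begin{equation}\label{eq-beta}
\la\ell,1\ra=-h(\ell),\qquad\la\ell,\beta_1\ra=\ell(y)-y\cdot\nabla\ell(y)\quad\text{for every }y\in\s^n .
\end{equation}

\begin{definition}
Let $\mathcal C_R\subset E$ be the convex cone generated by the functions $\delta_y$, $y\in K$, and, in the ball case only, also by $\beta_R$ and the constant $1$. We set
$$U_R(x)=\inf\{\rho(x);\ \rho\in\mathcal C_R\cap\mathbb H\},\qquad U=U_1 .$$
\end{definition}

The parameter $R$ serves only to obtain a strict inequality on $\s^n$, and plays no role in the sphere case. The set $\mathcal C_1\cap\mathbb H$ is nonempty, because $\delta_y+\delta_{y'}$ is timelike for $y\neq y'$. Since $\beta_1=\beta_R+\frac12(1-R^2)$, we have $\mathcal C_1\subset\mathcal C_R$ and $U_R\leq U$.

\begin{proposition}\label{prop-env}
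For each compact set $D\subset\Omega$ there are a neighborhood $O$ of $D$ in $N$ and a number $R_0<1$ such that the following holds for $x\in O$ and $R_0\leq R\leq1$.
\begin{enumerate}
\item[(i)] The infimum $U_R(x)$ is positive and is attained at an element
\begin{equation}\label{eq-rho}
\rho=\sum_{i=1}^ka_i\delta_{y_i}+\gamma\beta_R+\gamma',\qquad k\geq1,\quad y_i\in K,\quad a_i>0,\quad\gamma,\gamma'\geq0,
\end{equation}
where $\gamma=\gamma'=0$ in the sphere case. Put
$$\ell=\rho-\frac{\delta_x}{U_R(x)},\qquad\mu=-h(\ell).$$
Then $U_R(x)$, $1/U_R(x)$, $\rho$ and $\ell$ are bounded independently of $x$ and $R$.
\item[(ii)] We have $\la\ell,\ell\ra=1$ and $\la\ell,\rho\ra=0$. Moreover $\la\ell,\sigma\ra\geq0$ for each generator $\sigma$ of $\mathcal C_R$, with equality if $\sigma$ has a positive coefficient in \eqref{eq-rho}. In particular, $\ell\leq0$ on $K$ and $\ell(y_i)=0$.
\item[(iii)] We have $\ell\leq U_R\leq\rho$ on $N$, with equality at $x$. The functions $U_R$ are bounded in $C^{1,1}_{loc}(O)$ and converge to $U$ as $R\to1$.
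\item[(iv)] In the ball case, either $\ell$ is one of at most two linear functions determined by $K$, or else $\mu>0$, $\gamma'=0$ and $\la\ell,\beta_1\ra\geq\frac12(1-R^2)\mu$.
\item[(v)] In the ball case, $x\cdot\nabla U=U$ on $D\cap\s^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Choose a relatively compact $O$, $R_0<1$ and $c>0$ such that $\delta_y\geq2c$ on $O$ for all $y\in K$ and, in the ball case, $\beta_R\geq-c$ on $O$ for $R\geq R_0$. By Carath\'eodory's theorem, any $\rho\in\mathcal C_R\cap\mathbb H$ can be written as in \eqref{eq-rho} with $0\leq k\leq n+3$. Let $m=\sum a_i$. Then $m-\gamma=h(\rho)>0$, so $k\geq1$ and $\rho(x)\geq cm+\gamma'$. Hence
$$m+\gamma+\gamma'\leq C\rho(x).$$
The left hand side is bounded away from zero because $\la\rho,\rho\ra=-1$, and $U_R$ is bounded above by any fixed element of $\mathcal C_1\cap\mathbb H$. The assertions follow by compactness.

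(ii) The first two identities follow from \eqref{eq-delta}. For any $\sigma\in E$,
\begin{equation}\label{eq-first}
\frac d{dt}\bigg|_{t=0}\frac{(\rho+t\sigma)(x)}{\sqrt{-\la\rho+t\sigma,\rho+t\sigma\ra}}=\sigma(x)+U_R(x)\la\rho,\sigma\ra=U_R(x)\la\ell,\sigma\ra .
\end{equation}
This is nonnegative for $\sigma\in\mathcal C_R$, since $\rho$ is a minimizer. The cases of equality follow from $\la\ell,\rho\ra=0$.

(iii) Let $\rho'\in\mathcal C_R\cap\mathbb H$. By (ii), $\la\rho'-\ell,\rho'-\ell\ra=-2\la\ell,\rho'\ra\leq0$ and $\la\rho'-\ell,\rho'\ra<0$. So $\rho'-\ell$ lies in the closed future cone, and $\ell\leq\rho'$. This gives $\ell\leq U_R\leq\rho$. Thus $U_R$ is touched at each point of $O$, from above and from below, by functions that are uniformly bounded in $C^2$. It is then semiconcave and semiconvex, which gives the $C^{1,1}$ bound. As $R\to1$ the minimizers at $x$ subconverge to an element of $\mathcal C_1\cap\mathbb H$. Since $U_R\leq U$, we get $U_R(x)\to U(x)$.

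(iv) By (ii) and \eqref{eq-beta}, $\mu=\la\ell,1\ra\geq0$ and
$$\la\ell,\beta_1\ra=\la\ell,\beta_R\ra+\tfrac12(1-R^2)\mu\geq\tfrac12(1-R^2)\mu .$$
If $\mu>0$, then $\gamma'=0$ by (ii). If $\mu=0$, then $\ell$ is affine with unit gradient and $\ell(0)=\la\ell,\beta_1\ra\geq0$, so Lemma \ref{lem-wedge} applies.

(v) Let $R=1$ and $x\in\s^n$. By (iii) and \eqref{eq-beta}, $U(x)-x\cdot\nabla U(x)=\la\ell,\beta_1\ra\geq0$. This number vanishes if $\gamma>0$ or if $\ell$ is linear. In the remaining case $\gamma=\gamma'=0$ and, as $\beta_1(x)=0$,
$$\la\ell,\beta_1\ra=\la\rho,\beta_1\ra=-\sum a_i\beta_1(y_i)\leq0 .$$
So it vanishes in this case as well.
\end{proof}

Geometrically, $\{\ell>0\}$ is a round ball or a halfspace that avoids $K$ and touches it at the points $y_i$, and $\ell^{-2}g$ is its hyperbolic metric.

\section{The Steklov inequality and other results}

We begin with the differential inequality for $U$.

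\begin{theorem}\label{thm-barrier}
Let $\Omega\subsetneq X$ be mean convex and let $D\subset\Omega$ be compact. There is $c>0$ such that, at almost every point of a neighborhood of $D$ in $N$,
\begin{equation}\label{eq-main}
\tr_P\hs U+c\,|\hs U\circ\Pi_P|^4\leq0\qquad\text{for every tangent hyperplane }P .
\end{equation}
Moreover, $|\nabla U|^2+\kappa U^2\leq1$ on $\Omega$.
\end{theorem}

\begin{proof}
Take $O$ and $R_0$ from Proposition \ref{prop-env}. Condition \eqref{eq-main} is closed and convex in $\hs U$, so it passes to weak limits. By Proposition \ref{prop-env}(iii), it is enough to prove both assertions for $U_R$ with $R_0\leq R<1$, and with $c$ independent of $R$. In this proof we fix such an $R$ and write $U$ for $U_R$.

Let $x\in O$ be a point where $\nabla U$ is differentiable, and let $\rho,\ell,\mu$ be as in Proposition \ref{prop-env}. From now on $U$ and its derivatives are evaluated at $x$, unless otherwise stated. By \eqref{eq-form},
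\begin{equation}\label{eq-mu}
|\nabla U|^2+\kappa U^2+2\mu U=\la\ell,\ell\ra=1 .
\end{equation}
In the ball case, the Lipschitz map $\nabla U$ takes at most two values on the set of points where $\ell$ is linear. So $\nabla^2U=0$ almost everywhere on that set, and both assertions hold there. By Proposition \ref{prop-env}(iv) and \eqref{eq-beta}, we may therefore assume in the ball case that $\gamma'=0$ and
\begin{equation}\label{eq-strict}
-y_i\cdot\nabla\ell(y_i)=\la\ell,\beta_1\ra>0\qquad\text{whenever }y_i\in\s^n .
\end{equation}

Set $m=\sum a_i$ and
$$M=\hs U+\mu g .$$
Since $U-\ell\geq0$ with equality at $x$, we have $M\geq0$. Applying $h$ to the definition of $\ell$ gives
\begin{equation}\label{eq-weights}
h(\rho)+\mu=\frac1U,\qquad\text{that is,}\qquad U(m+\mu)=1+U\gamma .
\end{equation}

\begin{claim}\label{claim-second}
There is a unit vector $\omega\in T_xN$ with the following property. Let $\pi=\Pi_{\omega^\perp}$ and let $e_1,\dots,e_{n+1}$ be an orthonormal basis of $T_xN$. Then, for all $\theta\in\R$ and $v_1,\dots,v_{n+1}\in T_xN$,
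\begin{equation}\label{eq-claim}
\sum_jM(v_j,v_j)\leq\frac1U\sum_j\big|\pi(v_j-\theta Um\,e_j)\big|^2+n\theta^2Um\mu .
\end{equation}
\end{claim}

To prove the claim we vary the point $x$, the contact points $y_i$ and their weights at the same time. For $(x',s,y')$ near $(x,(1,\dots,1),y)$ define
$$\rho_{s,y'}=s_0\gamma\beta_R+\sum_{i=1}^ks_ia_i\delta_{y_i'},\qquad\Phi(x',s,y')=\frac{\rho_{s,y'}(x')}{\sqrt{-\la\rho_{s,y'},\rho_{s,y'}\ra}} .$$
If all $y_i'\in K$, then $\Phi(x',s,y')\geq U(x')$, and equality holds at the base point. By \eqref{eq-first} and \eqref{eq-delta}, at the base point
$$\nabla_{y_i'}\Phi=-Ua_i\nabla\ell(y_i).$$
Here $|\nabla\ell(y_i)|=1$, by \eqref{eq-form}. Let $T_i=\nabla\ell(y_i)^\perp$. In view of \eqref{eq-strict}, Lemma \ref{lem-sums} applies to $\Phi-\phi(x')$, where $\phi$ is a smooth function touching $U$ from below at $x$ with Hessian $\nabla^2U-\epsilon g$. Letting $\epsilon\to0$, we obtain
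\begin{equation}\label{eq-compare}
\sum_j\nabla^2U(v_j,v_j)\leq\sum_j\nabla^2\Phi(\zeta_j,\zeta_j)
\end{equation}
for any vectors $\zeta_j=(v_j,\dot s_j,w_{1j},\dots,w_{kj})$ such that $\sum_jw_{ij}\otimes w_{ij}$ is a multiple of $\Pi_{T_i}$ for each $i$.

Next we compute $\nabla^2\Phi$. Let $F\subset E$ be the orthogonal complement of $\ell$ and $\rho$. It is a euclidean space of dimension $n+1$. Its elements vanish at $x$, because $\delta_x=U(\rho-\ell)$. By \eqref{eq-form}, the map $\eta\mapsto\nabla\eta(x)$ is an isometry from $F$ onto $T_xN$, and we use it to identify these spaces.

Take $\zeta=(v,\dot s,w_1,\dots,w_k)$ with $w_i\in T_i$. Move $x'$ and the $y_i'$ along geodesics, and $s$ along a line, with initial velocity $\zeta$. Let $\dot\rho$ and $\ddot\rho$ be the derivatives of $\rho_{s,y'}$ at time zero, and assume that $\dot\rho\in F$. As $\la\rho,\dot\rho\ra=0$, we find
\begin{align*}
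\nabla^2\Phi(\zeta,\zeta)&=\nabla^2\rho(v,v)+2\,v\cdot\nabla\dot\rho(x)+\ddot\rho(x)+U\big(\la\dot\rho,\dot\rho\ra+\la\rho,\ddot\rho\ra\big)\\
&=(h(\rho)-\kappa U)|v|^2+2\,v\cdot\dot\rho+U|\dot\rho|^2+U\la\ell,\ddot\rho\ra .
\end{align*}
Since $\gamma\la\ell,\beta_R\ra=0$, we have $\la\ell,\rho_{s,y'}\ra=-\sum s_ia_i\ell(y_i')$. At $y_i$ we know that $\ell=0$, $w_i\cdot\nabla\ell=0$ and $\nabla^2\ell=-\mu g$. Hence $\la\ell,\ddot\rho\ra=\mu\sum a_i|w_i|^2$, and \eqref{eq-weights} yields
\begin{equation}\label{eq-second}
\nabla^2\Phi(\zeta,\zeta)+(\kappa U+\mu)|v|^2=\frac1U|v+U\dot\rho|^2+U\mu\sum_ia_i|w_i|^2 .
\end{equation}

It remains to choose the variations. Fix $i$, and for $w\in T_i$ let $\dot\delta_w$ be the derivative of $y\mapsto\delta_y$ at $y_i$ in the direction $w$. This function vanishes at $y_i$, with gradient $-w$. So $\delta_{y_i}$ and the $\dot\delta_w$ span the $(n+1)$-dimensional space $\ell^\perp\cap\delta_{y_i}^\perp$. Since $\rho\in\ell^\perp$ and $\la\rho,\delta_{y_i}\ra\neq0$, each $\eta\in F$ can be written uniquely as
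\begin{equation}\label{eq-split}
\eta=\dot\delta_{W_i\eta}+\alpha\,\delta_{y_i}+\alpha'\rho,\qquad W_i\eta\in T_i,\quad\alpha,\alpha'\in\R .
\end{equation}
Let $\omega_i$ be a unit vector of $F$ lying in the span of $\delta_{y_i}$ and $\rho$. Then $W_i\omega_i=0$. If $\eta\in F$ is orthogonal to $\omega_i$, then it is orthogonal to $\delta_{y_i}$, so $\alpha'=0$ and $|\eta|=|W_i\eta|$. Therefore
$$\sum_jW_ie_j\otimes W_ie_j=\Pi_{T_i}.$$

We take $\omega=\omega_1$ and $w_{ij}=-\theta W_ie_j$. By a suitable choice of $\dot s_j$ we can add to the corresponding derivative $\dot\rho_j$ any linear combination of $\rho,\delta_{y_1},\dots,\delta_{y_k}$. By \eqref{eq-split}, we can thus arrange that $\dot\rho_j=-\theta m\,e_j+t_j\omega$, with $t_j$ arbitrary. Choose $t_j$ so that $v_j+U\dot\rho_j$ is orthogonal to $\omega$. Then \eqref{eq-compare} and \eqref{eq-second} give \eqref{eq-claim}, and the claim is proved.

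\medskip

Taking $\theta=0$ and $v_j=\omega$ in Claim \ref{claim-second} we get $M(\omega,\omega)\leq0$. As $M\geq0$, it follows that $M\omega=0$. Now take
$$\theta=\frac1{1+U\gamma}\in(0,1],\qquad Z=M-\theta\mu\pi,\qquad v_j=e_j+UZe_j .$$
Note that $Z=\pi Z\pi$ and, by \eqref{eq-weights}, $1-\theta Um=\theta U\mu$. Since $M\geq0$, the left hand side of \eqref{eq-claim} is at least
$$\tr M+2U\tr(MZ)=\tr M+2U\theta\mu\tr Z+2U|Z|^2 .$$
The right hand side equals
$$U|\theta\mu\pi+Z|^2+n\theta^2Um\mu=n\theta\mu+2U\theta\mu\tr Z+U|Z|^2 .$$
We conclude that
\begin{equation}\label{eq-key}
\tr M+U|Z|^2\leq n\theta\mu .
\end{equation}
In particular $\mu\geq0$, and the gradient bound follows from \eqref{eq-mu} and continuity.

Let $P=\nu^\perp$ with $|\nu|=1$, and put $t=-\tr_P\hs U=n\mu-\tr M+M(\nu,\nu)$. By \eqref{eq-key},
$$t\geq n(1-\theta)\mu+U|Z|^2+M(\nu,\nu),$$
and the three terms are nonnegative. On the other hand,
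$$\hs U=Z-(1-\theta)\mu g-\theta\mu\,\omega\otimes\omega,\qquad\theta\mu|\Pi_P\omega|^2=\theta\mu\,\pi(\nu,\nu)=M(\nu,\nu)-Z(\nu,\nu).$$
Since $t$, $\mu$ and $1/U$ are uniformly bounded, we get $|Z|\leq Ct^{1/2}$ and then $|\hs U\circ\Pi_P|\leq Ct^{1/4}$. This is \eqref{eq-main}.
\end{proof}

The next result contains Theorems A and B.

\begin{theorem}\label{thm-ineq}
Let $\Omega\subsetneq X$ be mean convex and let $\Sigma$ be a compact immersed minimal hypersurface in $X$ with fixed boundary $\Gamma_I$ and free boundary $\Gamma_S$. If $u$ is a Lipschitz function on $\Sigma$ that vanishes on $\Gamma_I$ and outside $\Omega$, then $Q(u)\geq0$.

If $Q(u)=0$ and $\Sigma_0$ is a component of $\{u\neq0\}$, then $|u|=f$ on $\Sigma_0$ for a linear function $f$, and either $\Sigma_0$ is totally geodesic or $X\cap\{f>0\}\subset\Omega$.
\end{theorem}

\begin{proof}
Let $\xi=\nabla U+\kappa Ux$, regarded as a locally Lipschitz map on the part of $\Sigma$ that lies in $\Omega$. Fix an open set $V\subset\Sigma$ whose image has compact closure in $\Omega$. We will show that
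\begin{equation}\label{eq-remainder}
Q(u)\geq\int_VU^2\Big|\nabla_\Sigma\frac uU\Big|^2+c_V\int_Vu^2|d\xi|^4,
\end{equation}
where $c_V>0$ does not depend on $u$. The functions $\operatorname{sign}(u)(|u|-t)_+$ converge to $u$ uniformly and in $H^1$ as $t\to0^+$. So we may assume that the support of $u$ lies in $\Omega$ and is disjoint from $\Gamma_I$.

Let $U_\epsilon$ be a mollification of $U$, obtained by averaging over small translations in the ball case and over small rotations in the sphere case. Near $\overline V$ and the support of $u$, the functions $U_\epsilon$ are smooth and positive and converge to $U$ in $C^1$. Condition \eqref{eq-main} is convex and invariant under isometries, so it is inherited by $U_\epsilon$. Let $\xi_\epsilon=\nabla U_\epsilon+\kappa U_\epsilon x$. By \eqref{eq-trace}, the function $\Delta_\Sigma U_\epsilon+n\kappa U_\epsilon$ is nonpositive on the support of $u$, and on $V$ it is at most $-c|d\xi_\epsilon|^4$, with $c>0$ independent of $u$ and $\epsilon$. The outward conormal along $\Gamma_S$ is $x$, so integration by parts gives
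$$Q(u)=\int_\Sigma U_\epsilon^2\Big|\nabla_\Sigma\frac u{U_\epsilon}\Big|^2-\int_\Sigma\frac{u^2}{U_\epsilon}\big(\Delta_\Sigma U_\epsilon+n\kappa U_\epsilon\big)+\int_{\Gamma_S}\frac{u^2}{U_\epsilon}\big(x\cdot\nabla U_\epsilon-U_\epsilon\big).$$
The last integral tends to zero by Proposition \ref{prop-env}(v). Since $\xi_\epsilon\to\xi$ uniformly, \eqref{eq-remainder} follows by lower semicontinuity. In particular, $Q(u)\geq0$.

Suppose that $Q(u)=0$. By \eqref{eq-remainder}, $u/U$ and $\xi$ are constant on $\Sigma_0$. Write $\xi=b$ and $f(x)=b\cdot x$. In the sphere case, $U=\xi\cdot x=f$ on $\Sigma_0$. In the ball case, $U-f$ is constant on $\Sigma_0$, so $u$ is harmonic there. By the maximum principle $\Sigma_0$ must meet $\Gamma_S$, and then Proposition \ref{prop-env}(v) shows that the constant is zero. Thus in both cases $U=f$ and $\nabla U=\nabla f$ along $\Sigma_0$, and $|u|$ is a positive multiple of $f$ on $\Sigma_0$.

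For $x\in\Sigma_0$, let $\ell_x$ be the function given by Proposition \ref{prop-env} with $R=1$. It agrees with $f$ to first order at $x$, so
$$\ell_x=f-\mu(x)\delta_x,\qquad\mu(x)=\frac{1-|b|^2}{2f(x)} .$$
We have $|b|\leq1$ by Theorem \ref{thm-barrier}. If $|b|=1$, then $f=\ell_x\leq0$ on $K=X\setminus\Omega$, which is the second alternative.

\begin{claim}
If $|b|<1$, then $\Sigma_0$ is totally geodesic.
\end{claim}

Let $a=2/(1-|b|^2)$ and consider
$$\Psi(x,y)=\delta_x(y)-a f(x)f(y).$$
For $x\in\Sigma_0$ we have $\Psi(x,\cdot)=-\ell_x/\mu(x)$, so $\Psi\geq0$ on $\Sigma_0\times K$. Fix $x\in\Sigma_0\setminus\p X$, write $\ell=\ell_x$ and $\mu=\mu(x)$, and take $y\in K$ with $\ell(y)=0$. Then $\Psi(x,y)=0$, and $f(y)>0$ because $x\neq y$. If $y\in\p X$, then $-y\cdot\nabla\ell(y)=\la\ell,\beta_1\ra=\mu\beta_1(x)>0$. Hence Lemma \ref{lem-sums} applies to $\Psi$ on $\Sigma_0\times K$ at $(x,y)$.

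We compute the Hessian of $\Psi$ at this point. In the second variable it is $g$. The function $\sigma=\Psi(\cdot,y)$ belongs to $E$, vanishes at $x$, and satisfies
$$h(\sigma)=1,\qquad\la\sigma,\sigma\ra=(2a+a^2|b|^2)f(y)^2>0 .$$
So its gradient at $x$ is $\tau\nu$, where $\nu$ is a unit normal to $\Sigma$ and $\tau\neq0$, and its Hessian along $\Sigma$ is $g+\tau A_\Sigma$.

For the mixed derivatives, let $\dot\ell$ be the derivative of $\ell_x$ in the direction $v\in T_x\Sigma$. It vanishes at $x$ with gradient $\mu v$, so $\la\dot\ell,\dot\ell\ra=\mu^2|v|^2$. Also $\la\dot\ell,\ell\ra=0$, and $\dot\ell(y)=0$ because $x'\mapsto\ell_{x'}(y)$ has a maximum at $x$. Evaluating \eqref{eq-form} at $y$, we see that $\iota v=\nabla\dot\ell(y)/\mu$ defines an isometry from $T_x\Sigma$ onto $\nabla\ell(y)^\perp$. The mixed second derivative of $\Psi$ in the directions $v$ and $w\in\nabla\ell(y)^\perp$ is $-\iota v\cdot w$.

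Now apply Lemma \ref{lem-sums} to the vectors $(e_j+tA_\Sigma e_j,\iota e_j)$, where $e_1,\dots,e_n$ is an orthonormal basis of $T_x\Sigma$. Since $\tr A_\Sigma=0$, we obtain
$$0\leq\tr\big[(I+\tau A_\Sigma)(I+tA_\Sigma)^2\big]-2\tr(I+tA_\Sigma)+n=2t\tau|A_\Sigma|^2+O(t^2)$$
for every $t\in\R$. Therefore $A_\Sigma(x)=0$. This proves the claim and the theorem.
\end{proof}

From now on $\Sigma$ is compact and embedded, and has no fixed boundary. So it is a free boundary minimal hypersurface of $\ba^{n+1}$ or a closed minimal hypersurface of $\s^{n+1}$. We first recover the Frankel property and the two-piece property of \cite{R,LM1,LM2}.

\begin{corollary}\label{cor-two}
The hypersurface $\Sigma$ is connected, and so is $\Sigma\cap\{f>0\}$ for every linear function $f$.
\end{corollary}

\begin{proof}
Suppose that $\Sigma$ has two distinct components. Let $\Omega$ be the complement of one of them and let $u$ be the characteristic function of the other. Then $Q(u)<0$, which contradicts Theorem \ref{thm-ineq}.

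For the second assertion we may assume that $\Sigma$ is not totally geodesic; by analyticity, no open piece of it is. Suppose that $M_1$ and $M_2$ are distinct components of $\Sigma\cap\{f>0\}$. The set $\Omega=(X\cap\{f>0\})\setminus M_2$ is mean convex. The function $u$ equal to $f$ on $M_1$ and to zero elsewhere has $Q(u)=0$, and $f$ is the only linear function that agrees with $u$ on $M_1$. Theorem \ref{thm-ineq} gives $X\cap\{f>0\}\subset\Omega$, which is false.
\end{proof}

By a \emph{first eigenfunction} we mean a Steklov eigenfunction for $\sigma_1$ in the ball case, and a Laplace eigenfunction for $\lambda_1$ in the sphere case. For such a function $u$, the sets $\Sigma_\pm=\{\pm u>0\}$ are connected, by Courant's theorem (see \cite{KM} for the Steklov version). Since $\sigma_1\leq1$ and $\lambda_1\leq n$, we have $Q(u)\leq0$ and $Q(u_\pm)\leq0$, where $u_\pm=\max\{\pm u,0\}$.

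\begin{theorem}\label{thm-orbit}
Let $u$ be a first eigenfunction of $\Sigma$, and let $G$ be a group of orthogonal transformations that preserves $\Sigma$ and $u$. If $G$ acts transitively on the nodal set $\Gamma=\{u=0\}$, then $u$ is the restriction of a linear function. In particular $\sigma_1=1$, respectively $\lambda_1=n$.
\end{theorem}

\begin{proof}
We may assume that $\Sigma$ is not totally geodesic. The set $\Gamma$ contains an interior point of $\Sigma$ where $\nabla_\Sigma u\neq0$, by the Hopf Lemma. By transitivity, $\Gamma$ is a smooth closed hypersurface in the interior of $\Sigma$. We will enclose $\Sigma_+$ or $\Sigma_-$ in a mean convex set.

\begin{claim}\label{claim-lens}
There are disjoint, $G$-invariant, relatively open sets $\Lambda_\pm\subset X$ of finite perimeter, such that $\Sigma_\pm\subset\Lambda_\pm$ and $\overline{\Lambda_\pm}$ is mean concave at every point outside $\Gamma$.
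\end{claim}

Let $L=\Delta_\Sigma+|A_\Sigma|^2+n\kappa$ be the Jacobi operator, and let $\eta$ be the outward conormal of $\p\Sigma$. Let $\phi$ be the positive first eigenfunction of $L$ on $\Sigma_+$, with $\phi=0$ on $\Gamma$ and $\p_\eta\phi=(1-\epsilon_0)\phi$ on $\p\Sigma\cap\Sigma_+$. It is $G$-invariant. Since $Q(u_+)-\int_\Sigma|A_\Sigma|^2u_+^2<0$, for small $\epsilon_0>0$ we have $L\phi=\lambda\phi$ with $\lambda>0$. Also $\nabla_\Sigma\phi\neq0$ on $\Gamma$. Hence, for small $\epsilon_1>0$, the function $\varphi=\phi+\epsilon_1\phi^2$ satisfies
$$L\varphi=\lambda\phi+\epsilon_1\big(2|\nabla_\Sigma\phi|^2+O(\phi^2)\big)>0\ \text{ on }\overline{\Sigma_+},\qquad\p_\eta\varphi<\varphi\ \text{ on }\p\Sigma\cap\Sigma_+ .$$

Let $\nu$ be a unit normal field along $\Sigma$. Let $\exp$ be the exponential map of $g$ in the sphere case. In the ball case, let it be that of the metric $4(1+|x|^2)^{-2}g$, for which $\s^n$ is totally geodesic. For small $\epsilon>0$ define
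$$\Lambda_+=\{\exp_x(t\nu);\ x\in\Sigma_+,\ |t|<\epsilon\varphi(x)\}.$$
Its relative boundary consists of $\Gamma$ and two graphs over $\Sigma_+$. If $\nu_\epsilon$ is the unit normal of these graphs pointing out of $\Lambda_+$, then
$$\vec H\cdot\nu_\epsilon=\epsilon L\varphi+O(\epsilon^2)>0,\qquad x\cdot\nu_\epsilon=\epsilon(\varphi-\p_\eta\varphi)+O(\epsilon^2)>0\ \text{ along }\p X .$$
The first inequality and \eqref{eq-smooth} give mean concavity away from $\Gamma\cup\p X$. By the second, at each $y\in\overline{\Lambda_+}\cap\p X$ the vector $-y$ points into $\Lambda_+$, so no test function exists at $y$. We define $\Lambda_-$ in the same way. For small $\epsilon$ the two sets are disjoint, and the claim follows.

\medskip

Among the measurable sets $W$ with $\Lambda_+\subset W\subset X\setminus\Lambda_-$, minimize the perimeter in $X\setminus\p X$. Among the minimizers, choose $W$ of largest volume. The union of two minimizers is a minimizer, by submodularity of the perimeter. So $W$ is unique up to null sets, and in particular it is $G$-invariant up to null sets. Let $K_+$ and $K_-$ be the supports of the restrictions of the volume measure to $W$ and to $X\setminus W$. These closed sets are $G$-invariant, and
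$$K_+\cup K_-=X,\qquad\overline{\Lambda_\pm}\subset K_\pm\subset X\setminus\Lambda_\mp .$$

\begin{claim}\label{claim-one}
At least one of $K_+$ and $K_-$ is mean concave at all of its points.
\end{claim}

We first show that $K_+$ is mean concave at each $y\in K_+\setminus\Gamma$; the proof for $K_-$ is the same. If $y\in\overline{\Lambda_+}$, this follows from Claim \ref{claim-lens}. Otherwise, suppose that a test function $\psi$ violates Definition \ref{def-mc} at $y$. We may assume that $\psi(y)=0$ and, after adding $|x-y|^4$, that the minimum is strict. In a small neighborhood $O$ of $y$, disjoint from $\overline{\Lambda_+}$, the unit field $Y=\nabla\psi/|\nabla\psi|$ has $\diver Y<0$, and $x\cdot Y>0$ on $O\cap\p X$.

For small $t>0$ the set $W_t=W\cap O\cap\{\psi<t\}$ has positive volume and, up to a null set, compact closure in $O$. The flux of $Y$ through $\p X$ is nonnegative. So for almost every such $t$ the divergence theorem gives
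$$0>\int_{W_t}\diver Y\geq\mathcal H^n\big(W\cap O\cap\{\psi=t\}\big)-\operatorname{Per}\big(W;\,O\cap\{\psi<t\}\cap(X\setminus\p X)\big).$$
Thus $W\setminus W_t$ is a competitor with smaller perimeter, which is impossible.

Now suppose that the claim fails. Then each of $K_\pm$ fails to be mean concave at some point of $\Gamma$. By transitivity, both fail at the same point $y\in\Gamma$. Let $\psi_\pm$ be the corresponding test functions, normalized so that $\psi_\pm(y)=0$ and $|\nabla\psi_\pm(y)|=1$. Since $y\notin\p X$ and $K_+\cup K_-=X$, near $y$ we have $\{\psi_+<0\}\subset\{\psi_-\geq0\}$. It follows that $\psi_++\psi_-$ has zero gradient at $y$, and is nonnegative on the hypersurface $\{\psi_+=0\}$ near $y$. So its Hessian is nonnegative on the common hyperplane $\nabla\psi_\pm(y)^\perp$. But both $\nabla^2\psi_\pm(y)$ have negative trace on this hyperplane. This contradiction proves the claim.

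\medskip

Changing the sign of $u$ if necessary, we may assume by Claim \ref{claim-one} that $\Omega=X\setminus K_-$ is mean convex. It contains $\Sigma_+$, so Theorem \ref{thm-ineq} gives $Q(u_+)\geq0$. Hence $Q(u_+)=0$, and $u$ agrees with a linear function on $\Sigma_+$. By analyticity it does so on all of $\Sigma$.
\end{proof}

\begin{theorem}\label{thm-sym}
Suppose that $\Sigma$ is invariant under a compact group $G$ generated by reflections in linear hyperplanes, and that $\Sigma/G$ is homeomorphic to a closed interval. Then the first eigenfunctions of $\Sigma$ are exactly the nonzero restrictions of linear functions. In particular $\sigma_1=1$, respectively $\lambda_1=n$.
\end{theorem}

\begin{proof}
If the conclusion fails, there is a first eigenfunction $u$ which is orthogonal to all linear functions, in $L^2(\p\Sigma)$ or in $L^2(\Sigma)$ respectively. Let $r\in G$ be a reflection and put $w=u-u\circ r$. Then $Q(w)\leq0$, and $w$ vanishes on the mirror of $r$, whose complement is mean convex. By Theorem \ref{thm-ineq} and analyticity, $w$ is linear. As it is also orthogonal to the linear functions, $w=0$. Therefore $u$ is $G$-invariant.

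The connected sets $\Sigma_+$ and $\Sigma_-$ project to disjoint subintervals of $\Sigma/G$. By the maximum principle and the Hopf Lemma, every zero of $u$ lies in the closure of both $\Sigma_+$ and $\Sigma_-$. The closures of two disjoint intervals share at most one point, so the nodal set of $u$ is a single orbit. By Theorem \ref{thm-orbit}, $u$ is linear, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
We may assume that $\Sigma$ is not totally geodesic. Both groups are generated by reflections, and their orbits have dimension $n-1$ outside a finite union of proper linear subspaces. So they act on $\Sigma$ with cohomogeneity one. Hence $\Sigma/G$ is either a closed interval or a circle, and in the latter case $\Sigma$ has no boundary and all its isotropy groups are conjugate.

In (i), $\Sigma$ has boundary. In (ii), $\Sigma$ meets the mirror of the factor $O(1)$, because the last coordinate has mean zero, and it is not contained in this mirror. So the reflection generating $O(1)$, which is central, belongs to some isotropy groups but not to all of them. In both cases $\Sigma/G$ is an interval, and Theorem \ref{thm-sym} applies.
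\end{proof}

\begin{thebibliography}{99}

\bibitem{A} B. Andrews, \emph{Noncollapsing in mean-convex mean curvature flow}, Geom. Topol. 16 (2012), 1413--1418.

\bibitem{Br} S. Brendle, \emph{Embedded minimal tori in $S^3$ and the Lawson conjecture}, Acta Math. 211 (2013), 177--190.

\bibitem{CaS} A. Carlotto and M. B. Schulz, \emph{Minimal hypertori in the four-dimensional round sphere}, Ars Inven. Anal. (2023), Paper No. 8.

\bibitem{Ch} R. Chen, \emph{Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with constant scalar curvature}, arXiv:2611.26893.

\bibitem{CG} O. Chodosh and M. Gianocca, preprint (2026), as described in the introduction of \cite{PZ}.

\bibitem{ChS} J. Choe and M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\mathbb S^3$}, Indiana Univ. Math. J. 58 (2009), 269--281.

\bibitem{CW} H. I. Choi and A. N. Wang, \emph{A first eigenvalue estimate for minimal hypersurfaces}, J. Differential Geom. 18 (1983), 559--562.

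\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{F} F. Forstneri\v c, \emph{Every smoothly bounded $p$-convex domain in $\R^n$ admits a $p$-plurisubharmonic defining function}, Bull. Sci. Math. 175 (2022).

\bibitem{FL} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. 96 (2014), 183--200.

\bibitem{FGM} B. Freidin, M. Gulian and P. McGrath, \emph{Free boundary minimal surfaces in the unit ball with low cohomogeneity}, Proc. Amer. Math. Soc. 145 (2017), 1671--1683.

\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{$p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. 62 (2013), 149--169.

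\bibitem{KP} R. S. Kulkarni and U. Pinkall, \emph{A canonical metric for M\"obius structures and its applications}, Math. Z. 216 (1994), 89--129.

\bibitem{KM} R. Kusner and P. McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, arXiv:2011.06884.

\bibitem{LM1} V. Lima and A. Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, Trans. Amer. Math. Soc. 374 (2021), 1661--1686.

\bibitem{LM2} V. Lima and A. Menezes, \emph{A two-piece property for free boundary minimal hypersurfaces in the $(n+1)$-dimensional ball}, arXiv:2110.01139.

\bibitem{NZ} K. Naff and J. J. Zhu, \emph{Free boundary and capillary minimal surfaces in spherical caps I: Low genus}, arXiv:2512.12877.

\bibitem{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{P} O. Perdomo, \emph{The stability index and Yau's conjecture for Carlotto--Schulz minimal hypertori, part II}, arXiv:2606.16980.

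\bibitem{R} A. Ros, \emph{A two-piece property for compact minimal surfaces in a three-sphere}, Indiana Univ. Math. J. 44 (1995), 841--849.

\bibitem{TY} Z. Tang and W. Yan, \emph{Isoparametric foliation and Yau conjecture on the first eigenvalue}, J. Differential Geom. 94 (2013), 521--540.

\bibitem{W} B. White, \emph{Controlling area blow-up in minimal or bounded mean curvature varieties}, J. Differential Geom. 102 (2016), 501--535.

\bibitem{Y} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.

\end{thebibliography}

\end{document}
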